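\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\Pr}{\operatorname{\mathbb P}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Too many colours to segregate in multi-type\\ annihilating random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study independent random walks on $\Z$, each carrying one of $q$ colours, where two particles of different colour annihilate when they meet. The initial configuration is Bernoulli, of density at most $1/2$, with independent uniform colours. It has been predicted in the physics literature that for every finite $q$ the colours \emph{segregate} into growing domains, and that the density decays like $t^{-(q-1)/(2q)}$. We disprove both predictions. For every sufficiently large $q$ the density is of order $t^{-1/2}$, and the mean number of particles in a domain remains bounded.
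\end{abstract}

\section{Introduction}\label{sec:intro}

Scatter particles at random on the integers, and give each of them one of $q$ colours. Let the particles perform independent random walks. Particles of the same colour ignore each other, whereas two particles of different colour disappear when they meet. How many particles are left at time $t$?

For two colours the density decays like $t^{-1/4}$, and the survivors gather in large domains of a single colour. When all colours are distinct, which corresponds to $q=\infty$, it decays like $t^{-1/2}$. It has long been expected that every finite $q$ resembles the first case, with large domains and an exponent that reaches $1/2$ only in the limit $q\to\infty$. Our main result shows that this is false: from some finite $q$ onwards the exponent equals $1/2$, and the colours stay mixed.

The slow decay of the two-type reaction $A+B\to\emptyset$ was discovered by Ovchinnikov and Zeldovich~\cite{OZ} and by Toussaint and Wilczek~\cite{TW}. Bramson and Lebowitz determined the order of the density in every dimension~\cite{BL91}, and described the domains in low dimensions~\cite{BL01}. For later work, in which the two types may move at different rates, see~\cite{CRS,JJLS,BP}. The one-type reaction $A+A\to\emptyset$ was analysed by Bramson and Griffeath~\cite{BG} and Arratia~\cite{Arratia}, through its relation to coalescing random walks.

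The model with $q$ types was studied in 1986 by ben-Avraham and Redner~\cite{bAR}, who proposed that on the line the density decays like $t^{-\alpha(q)}$ with $\alpha(q)=(2q-3)/(4q-4)$. Deloubri\`ere, Hilhorst and T\"auber~\cite{DHT} later argued that segregation occurs for every finite $q$, and that the exponent is instead
\begin{equation}\label{eq:prediction}
\alpha(q)=\frac{q-1}{2q}.
\end{equation}
They derived this value in a simplified model; see also~\cite{HDWT}. It was supported, for small $q$, by the large simulations of Zhong, Dawkins and ben-Avraham~\cite{ZDbA}. On the rigorous side, Cabezas, Rolla and Sidoravicius~\cite{CRS} observed that their arguments, which give site recurrence and a lower bound of order $1/t$, extend to any number of types. We are not aware of any earlier work that determines the exponent for a finite $q\ge3$.

Our starting point is the work of Ahlberg, Griffiths and Janson~\cite{AGJ} on two-type annihilating \emph{branching} random walks. Following~\cite{AGJM}, they let opposite particles merge instead of annihilate, which exposes monochromatic processes inside the competing one. They then decouple different time scales by attributing each of them to its own annulus of the initial configuration. We shall use both ideas. Their merging rule depends on there being only two colours, so our first task is to find one that works for all $q$.

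\subsection{Model and results}

Fix an integer $q\ge2$ and a density $p\in(0,\frac12]$. Initially each site of $\Z$ holds one particle with probability $p$, and is otherwise empty. Each particle has a uniform colour in $\{1,\dots,q\}$, and all these choices are independent. Particles move as independent simple symmetric random walks with jump rate $1$. A particle that jumps to a site occupied by another colour is removed, together with one of the particles there. A site may thus hold many particles, but only of one colour. We call this the \emph{annihilating system}; it is the multi-type model of~\cite{CRS}.

Let $\rho(t)$ be the expected number of particles at the origin at time $t$. List the particles at time $t$ from left to right, and call a maximal run of one colour a \emph{domain}. Let $\sigma(t)$ be the density of domains, that is, the probability that some domain ends at the origin. The ratio $\rho(t)/\sigma(t)$ is the mean number of particles in a domain, and segregation means that it diverges. Finally, let $\rho_\infty(t)$ be the density of the system with the same $p$ in which \emph{any} two particles annihilate. It is classical~\cite{BG} that
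\begin{equation}\label{eq:onetype}
\rho_\infty(t)\sim\frac1{\sqrt{4\pi t}}\qquad\text{as }t\to\infty.
\end{equation}

\begin{thm}\label{thm:main}
There exist $q_0<\infty$ and $c>0$ such that the following hold for every $q\ge q_0$ and $p\in(0,\frac12]$.
\begin{enumerate}[\upshape(i)]
\item For all $t>0$,
\[
\rho_\infty(t)\,\le\,\rho(t)\,\le\,\frac{1+q^{-c}}{\sqrt{4\pi t}}.
\]
In particular, $\rho(t)=\Theta(t^{-1/2})$ as $t\to\infty$.
\item The colours do not segregate:
\[
\limsup_{t\to\infty}\frac{\rho(t)}{\sigma(t)}\,\le\,1+q^{-c}.
\]
\end{enumerate}
\end{thm}

Hence both~\eqref{eq:prediction} and the earlier formula of~\cite{bAR} fail for all but finitely many $q$.

\begin{remark}
The lower bound in~(i) holds for every $q\ge2$. The value of $q_0$ given by our proof is very large. We do not determine the exponent for small $q$, so there is no conflict with the simulations. The restriction $p\le\frac12$ comes from Proposition~\ref{prop:rep} below; the predictions do not depend on $p$.
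\end{remark}

\begin{remark}\label{rem:finite}
Attach an independent walk to each site, to be followed by the particle starting there. For fixed $t$, a given edge is with positive probability crossed by none of these walks before time $t$. By ergodicity, such edges almost surely cut $\Z$ into finite pieces. This defines the annihilating system, and its variants below, on the whole line. It also shows that they are local limits of systems with finitely many particles.
\end{remark}

\subsection{Outlines of proof and paper}

In Section~\ref{sec:merge} we represent the annihilating system as a random half of a system in which particles of different colour merge. We then remove the colours. What remains is a system of coalescing random walks in which a meeting, with probability $1/q$, binds particles into a \emph{family}. The theorem will follow once we know that bound particles remain rare.

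A small value of $1/q$ is not enough for this, since families are created on every one of infinitely many scales. They must also die out faster than the particles around them. While the length scale grows by a factor $\Lambda$, a typical particle survives with probability of order $\Lambda^{-1}$. We show in Section~\ref{sec:pair} that a pair survives with probability $O(\Lambda^{-1-\gamma})$, for some $\gamma>0$. This effect is absent from the simplified model behind~\eqref{eq:prediction}, where a domain loses particles at a rate that does not depend on its size.

Families may also unite, and a large family can absorb losses for a long time. We control this in Section~\ref{sec:multi}, by a Peierls argument that runs over all scales at once. The proof is completed in Section~\ref{sec:proof}, and Section~\ref{sec:open} lists some open problems.

\section{A merging version of the annihilating system}\label{sec:merge}

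\subsection{Coalescing random walks}

A \emph{web} consists of independent rate $\frac12$ Poisson processes of arrows, one for each directed edge of $\Z$. The \emph{path} from a space-time point is obtained by following the arrows forwards in time. Paths are rate $1$ random walks that preserve their order and coalesce on meeting. For $B\subseteq\Z$, let $\xi_t(B)$ be the set of positions at time $t$ of the paths from $B\times\{0\}$, and put $\kappa(t):=\Pr(0\in\xi_t(\Z))$.

The facts below are standard. In particular, (ii) is an instance of the negative dependence used in~\cite{Arratia,vdBK}. We include a short proof.

\begin{lemma}\label{lem:web}
\begin{enumerate}[\upshape(i)]
\item We have $\kappa(t)\le(\pi t)^{-1/2}$. If $B$ is an independent Bernoulli set of fixed positive density, then $\Pr(0\in\xi_t(B))\sim(\pi t)^{-1/2}$.
\item For finite $A\subset\Z$ we have $\E\big[2^{|\xi_t(\Z)\cap A|}\big]\le e^{\kappa(t)|A|}$.
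\end{enumerate}
\end{lemma}

\begin{proof}
The sites whose paths reach $(x,t)$ are those between two dual walks, run backwards from $x\pm\frac12$. The dual walks are again coalescing rate $1$ walks. Hence the number $D_t$ of such sites is distributed as a rate $2$ walk started at $1$ and absorbed at $0$. Let $S$ be the position at time $t$ of a rate $2$ walk from $0$. By reflection, $\Pr(D_t=j)=\Pr(S=j-1)-\Pr(S=j+1)$ for $j\ge1$, so Fourier inversion gives
\[
\kappa(t)=\Pr\big(S\in\{0,1\}\big)=\frac2\pi\int_{-1}^1\sqrt{1-y^2}\,e^{-4ty^2}\,dy.
\]
This is at most, and asymptotic to, $(\pi t)^{-1/2}$. Since $\Pr(D_t=j)=o(t^{-1/2})$ for each fixed $j\ge1$, part~(i) follows.

For~(ii) it suffices to show that $\Pr(x_1,\dots,x_k\in\xi_t(\Z))\le\kappa(t)^k$ for $x_1<\dots<x_k$. Condition on the event that, for each $i<k$, the two dual walks from $x_i\pm\frac12$ do not meet. The probability of this event is increasing in the position of the rightmost of these walks. Under the conditioning, that walk therefore jumps right at rate at least $\frac12$ and left at rate at most $\frac12$. The walk from $x_k-\frac12$ either moves with it or moves freely, and the walk from $x_k+\frac12$ moves freely until these two meet. Their distance thus increases at rate at most $1$ and decreases at rate at least $1$. It stays positive with conditional probability at most $\kappa(t)$, and the claim follows by induction.
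\end{proof}

If particles start from $B$, follow the web and annihilate in pairs, then a site is occupied exactly when an odd number of the paths from $B$ are there. A Bernoulli set of density $p$ is a random half of one of density $2p$, and so
\begin{equation}\label{eq:half}
\rho_\infty(t)=\tfrac12\Pr\big(0\in\xi_t(B)\big),\qquad B\text{ Bernoulli of density }2p.
\end{equation}
In particular, we recover~\eqref{eq:onetype}.

\subsection{Merging in place of annihilation}

We define the \emph{merging system} as follows. It starts like the annihilating system, but at density $2p$, and its particles move in the same way. A particle that jumps to a site occupied by another colour \emph{fights} the particles there, one at a time. Each fight removes one of the two, chosen by a fair coin. This goes on until the newcomer is removed or is alone.

To \emph{thin} a configuration is to keep each particle independently with probability $\frac12$. The next lemma extends the one-type thinning relation~\eqref{eq:half}, see~\cite{BG,Arratia}, to any number of colours.

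\begin{lemma}\label{lem:thin}
At each time $t$, the thinned merging system has the law of the annihilating system.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:finite} we may assume that there are finitely many particles. Give each of them an independent fair bit. In a fight, let the resident win if its bit is $1$, and let the newcomer win otherwise. Give the winner the sum of the two bits modulo $2$. The outcome and the new bit are independent and fair. By induction, we obtain the merging system, and given its history the bits of the surviving particles are independent and fair.

Now watch the particles with bit $1$. A newcomer with bit $0$ has no effect on them. A newcomer with bit $1$, on a site of another colour, is unaffected until it fights a resident with bit $1$, and then both disappear from view. Hence these particles form the annihilating system.
\end{proof}

\subsection{Forgetting the colours}

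We next describe the \emph{family process}. Its particles have no colours. Some of them are grouped into \emph{families}, each with at least two members. These particles are \emph{bound}, and the others are \emph{free}. Each family has a \emph{record} saying which of its members have equal colours, but not what the colours are. Particles on the same site belong to the same family and are recorded as having the same colour. In particular, a free particle is alone on its site.

To \emph{paint} such a state is to give each free particle a uniform colour, and each family a colouring that is uniform among those agreeing with its record, all independently.

Initially each site holds a free particle with probability $2p$. Particles move as independent rate $1$ walks, and a jump to an occupied site is resolved as follows.
\begin{enumerate}[(R1)]
\item \emph{Two free particles meet.} With probability $1/q$ they form a family, with equal colours. Otherwise one of them is removed.
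\item \emph{A free particle and $k\ge1$ bound particles meet.} With probability $1/q$ the free particle joins their family and takes their colour. With probability $2^{-k}$ all $k$ bound particles are removed, and the free particle stays free. Otherwise the free particle is removed together with $i$ bound ones. This has probability $(1-\frac1q)2^{-i-1}$ for $0\le i\le k-2$, and $(1-\frac2q)2^{-k}$ for $i=k-1$.
\item \emph{Only bound particles meet.} If two families are involved, they are united, and the new record is sampled by painting them independently. The jump is then resolved as in the merging system, which requires only the record.
\end{enumerate}
Whenever a family is left with one member, that member becomes free.

\begin{prop}\label{prop:rep}
Painting and then thinning the family process at time $t$ gives the law of the annihilating system at time $t$. In particular, the family process has density $2\rho(t)$.
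\end{prop}

\begin{proof}
By Lemma~\ref{lem:thin} it is enough to show that painting gives the merging system, and we may again consider finitely many particles. The claim holds at time $0$, and jump rates do not depend on colours. It therefore suffices to check, for a given jump, that painting and then resolving the jump has the same law as resolving it by (R1)--(R3) and then painting.

For (R1), the two colours agree with probability $1/q$, and otherwise the colour of the winner is uniform. For (R3), the colouring of the union is uniform given its record, and this remains true after some members are deleted. In particular, a sole survivor has a uniform colour, independent of all others.

For (R2), fix all colours except that of the free particle, and let $a$ be the colour of the $k$ bound particles. In the merging system nothing is removed with probability $1/q$. For each $0\le i\le k-1$, the site is left with $k-i$ particles of colour $a$ with probability $(1-\frac1q)2^{-i-1}$. For each $b\ne a$, it is left with one particle of colour $b$ with probability $2^{-k}/q$. Take mass $2^{-k}/q$ from the outcome $i=k-1$, which is one particle of colour $a$, and group it with the latter outcomes. Together they give, with probability $2^{-k}$, one particle of uniform colour. This is (R2), and none of the probabilities depends on $a$.
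\end{proof}

We shall need some vocabulary. A meeting of type (R1) or (R2) is a \emph{trial}. A trial is a \emph{coincidence} if the alternative of probability $1/q$ occurs. A meeting of type (R2) is an \emph{attack}, and it \emph{fails} if the free particle is removed and nothing else happens. Given the past, an attack fails with probability at most $\frac12$. A \emph{loss} occurs, at the position of a particle, when that particle ceases to be bound, either by removal or by becoming free. A particle removed on arrival at a site is regarded as having visited it.

\subsection{The web inside the family process}\label{sec:embedded}

Each time a particle jumps from a site holding $k$ particles, record the jump as an arrow with probability $1/k$. At empty sites, add independent arrows at rate $\frac12$ in each direction. The arrows on each directed edge then have constant intensity $\frac12$, and no two are simultaneous. By Watanabe's characterisation, see~\cite[Chapter~II]{Bremaud}, such point processes are independent Poisson processes, independent of the initial $\sigma$-field. We have thus constructed a web, and it has the following properties.
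\begin{enumerate}[(W1)]
\item A path that starts at an occupied site is at an occupied site at all later times.
\item A free particle follows a path. A path that carries a free particle continues to do so until an attack or a coincidence takes place on it.
\end{enumerate}
Indeed, a site is only emptied by the jump of its last particle, which is always an arrow, and no meeting leaves its site empty.

By (W1), Proposition~\ref{prop:rep} and~\eqref{eq:half}, we have for every $q\ge2$ that
\begin{equation}\label{eq:lower}
\rho(t)\ge\rho_\infty(t).
\end{equation}

\section{The survival of a single pair}\label{sec:pair}

In this section we estimate the probability that two bound particles survive all attacks during a long period. Let $\ell\ge1$ be an integer, and let $P\subset\Z$ meet every interval of $\ell$ sites. Let $\Lambda\ge1$ and $T:=\Lambda^2\ell^2$. Take a web and two rate $1$ walks $X$ and $X'$, all independent, with the walks started at arbitrary sites outside $P$. Stop each path from $P\times\{0\}$ when it first meets one of the walks. Let $N$ be the number of distinct space-time points at which paths are stopped during $[0,T]$.

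\begin{prop}\label{prop:pair}
There are absolute constants $\gamma>0$ and $C<\infty$ such that
\[
\E\big[2^{-N}\big]\le C\Lambda^{-1-\gamma}.
\]
\end{prop}

We first rewrite the left-hand side, in a way familiar from the study of persistence~\cite{DHP,Monthus}. Thin $P$, and let the retained points follow the web and annihilate in pairs. We call the resulting particles \emph{obstacles}. Group the points of $P$ whose paths are stopped by time $T$ into \emph{classes}, according to where and when they are stopped.

At any time, the points whose unstopped paths are at the position of one of the walks form a union of classes. When a class is stopped, it is accompanied only by classes stopped earlier. Hence the walks avoid all obstacles if and only if every class has an even number of retained points. Consequently,
\begin{equation}\label{eq:ZZ}
\E\big[2^{-N}\big]=\E[ZZ'],
\end{equation}
where $Z$ and $Z'$ are the conditional probabilities, given the web and the thinning, that $X$ and $X'$ respectively avoid the obstacles during $[0,T]$.

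\begin{lemma}\label{lem:one}
For every $\eps\in(0,1)$ there is a constant $C_\eps$ such that $\E[Z]\le C_\eps\Lambda^{-1+\eps}$.
\end{lemma}

\begin{proof}
Assume that $X(0)=0$. For $B\subseteq\Z\setminus\{0\}$, define $N(B)$ like $N$, but using the paths from $B$ and the walk $X$ only. As above, $\E[Z]=\E[2^{-N(P)}]$.

Let $\delta\in(0,1)$, and let $Q$ be an independent Bernoulli subset of $\Z\setminus\{0\}$ of density $\delta/\ell$. Then $\E[2^{-N(Q)}]$ is the probability that a particle at the origin survives until time $T$ in the one-type annihilating system of initial density $\delta/(2\ell)$. By translation invariance this is the ratio of the densities at times $T$ and $0$. Hence
\begin{equation}\label{eq:Q}
\E\big[2^{-N(Q)}\big]\le\frac{2\ell}{\delta}\kappa(T)\le\frac2{\delta\Lambda}.
\end{equation}

To compare $P$ with $Q$, consider the classes formed by the paths from all of $\Z\setminus\{0\}$. Since paths preserve their order, each class is an interval, and the classes together with the origin form an interval. Exactly $N(P)$ classes meet $P$. Deleting them leaves at most $N(P)+1$ intervals disjoint from $P$, each with fewer than $\ell$ sites. Given the web and $X$, the set $Q$ misses all of these with probability at least $(1-\delta)^{N(P)+1}$, and in that case $N(Q)\le N(P)$. Thus~\eqref{eq:Q} gives
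\[
\E\Big[\Big(\frac{1-\delta}2\Big)^{N(P)}\Big]\le\frac2{\delta(1-\delta)\Lambda}.
\]
Choose $\delta$ so that $(\frac{1-\delta}2)^{1-\eps}=\frac12$, and apply Jensen's inequality.
\end{proof}

The gain from the second walk comes from a decoupling by disjoint annuli, in the manner of~\cite{AGJ}.

\begin{lemma}\label{lem:annuli}
There are absolute constants $\gamma\in(0,\frac12)$ and $C$ such that $\Pr(Z'>C\Lambda^{-2\gamma})\le4\Lambda^{-2}$.
\end{lemma}

\begin{proof}
Assume that $X'(0)=0$. Let $n:=\lfloor\log_2\Lambda\rfloor$ and $r_i:=2^i\ell$, and fix $1\le i\le n$. Split an interval of $24r_i$ sites into three equal parts, and choose a point of $P$ among the middle $2r_i$ sites of each part. Call the interval \emph{guarded} if the three paths from these points stay in their own parts until time $r_i^2$, and an odd number of retained points have then joined the middle path.

This event depends only on the arrows and the thinning in the interval. By Kolmogorov's inequality its probability is at least $\frac12(\frac89)^3>\frac13$. A guarded interval contains an obstacle that stays inside it throughout $[0,r_i^2]$.

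Let $K$ be a large integer. Split $(24Kr_i,48Kr_i]$ into $K$ such intervals, and do the same with its mirror image. Call $i$ \emph{closed} if there is a guarded interval on each side. The annuli are disjoint, so these events are independent, and each fails with probability at most $2(2/3)^K$. We may therefore fix $K$ so that, with probability at least $1-4^{-n}$, at least $n/2$ of the indices are closed.

If $i$ is closed and $X'$ avoids the obstacles, then $|X'(r_i^2)-X'(r_{i-1}^2)|\le96Kr_i$. These increments are independent. By the central limit theorem, each obeys this bound with probability at most some $\theta<1$ depending only on $K$. Hence $Z'\le\theta^{n/2}$ with probability at least $1-4^{-n}$, which gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
By~\eqref{eq:ZZ} and Lemma~\ref{lem:annuli}, $\E[2^{-N}]\le C\Lambda^{-2\gamma}\E[Z]+4\Lambda^{-2}$. Apply Lemma~\ref{lem:one} with $\eps=\gamma$.
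\end{proof}

\section{A multi-scale analysis of the families}\label{sec:multi}

Let $\beta(s)$ be the probability that, in the family process, the origin initially holds a particle that is bound at some time in $[s,\infty)$. This section is devoted to the following estimate.

\begin{prop}\label{prop:rare}
There are absolute constants $q_0$, $C$ and $c>0$ such that
\[
\beta(s)\le Cq^{-c}s^{-1/2}\qquad\text{for all }q\ge q_0,\ p\in(0,\tfrac12]\text{ and }s>0.
\]
\end{prop}

We shall cover the history of a bound particle by space-time blocks whose size grows with time. Every loss has to be paid for by an earlier coincidence. A long history therefore contains either many coincidences or many periods without losses. The former is unlikely when $q$ is large, and the latter is unlikely by Proposition~\ref{prop:pair}. A similar balance between additions and losses governs the recursion of Derrida and Retaux~\cite{DR}.

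\subsection{Blocks}

Fix an integer $\nu\ge3$ with $(\nu-2)(1+\gamma)\ge\nu+2$. Let $V$ be a large integer, which will be chosen before $q_0$, and set
\[
W:=V^2,\qquad R:=9W^\nu,\qquad u_n:=\lceil1/p\rceil R^n,\qquad w_n:=9Wu_n.
\]
Let $t_{-1}=t_0=0$ and $t_n:=t_{n-1}+u_n^2$ for $n\ge1$. A \emph{block} of level $n\ge0$ is a set
\[
[iw_n,(i+1)w_n)\times[t_{n-1},t_n],\qquad i\in\Z,
\]
and the first factor is its \emph{base}. The distance between two blocks of the same level is the difference of their indices. A block of level $n\ge1$ is the \emph{parent} of $R$ \emph{children}, the blocks of level $n-1$ whose bases partition its base. To \emph{cross} a block is to pass from one side of its base to the other during its time interval.

For $n\ge1$, split the base into $W$ \emph{lanes} of $9u_n$ sites. The middle $u_n$ sites of a lane form its \emph{core}, which is the union of the bases of $W^{\nu-1}>W$ children. A lane is \emph{sealed} if all paths that start in its core at time $t_{n-1}$ stay in the lane until time $t_n$. Here we use the web of Section~\ref{sec:embedded}. By Kolmogorov's inequality for the two outermost paths, a lane is sealed with probability at least $7/8$.

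A block of level $n\ge1$ is \emph{bad} if fewer than $W/2$ of its lanes are sealed. A block of level $0$ is bad if it contains no particle. Blocks are bad independently, and by Hoeffding's inequality
\begin{equation}\label{eq:bad}
\Pr(\text{a given block is bad})\le e^{-W/4}.
\end{equation}
Finally we define, by induction on the level, a block to be \emph{active} if it is bad, or is visited by a bound particle, or has more than $W$ active children.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}[\upshape(i)]
\item A path can only cross bad blocks.
\item An inactive block of level $n$ contains a free particle at time $t_n$. Moreover, its base contains a site that no bound particle visits during $[0,t_n]$.
\item Suppose that a block is not bad, has at most $W$ active children, and is crossed by a particle that is bound throughout the crossing. Then it contains a coincidence or at least $W/2$ attacks.
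\end{enumerate}
\end{lemma}

\begin{proof}
A path crossing a sealed lane would meet a path confined to that lane, and coalesce with it. This proves~(i).

Part~(ii) is clear at level $0$. An inactive block of level $n\ge1$ has a sealed lane, and the core of that lane contains the base of an inactive child. By induction and (W1), the lane holds a particle at time $t_n$. This particle is free, since no bound particle visits the block. For the same reason, the unvisited site of the child stays unvisited until time $t_n$.

In~(iii), the core of each sealed lane contains a free particle at time $t_{n-1}$, by~(ii). The path from that particle stays in the lane, so the crossing particle meets it. By (W2), the lane contains an attack or a coincidence.
\end{proof}

\subsection{The geometry of a cluster}

Two blocks of the same level are \emph{neighbours} if their distance is at most $2$. Two blocks of consecutive levels are neighbours if the parent of the lower one is within distance $2$ of the upper one. Fix a \emph{root} block of level $n_*\ge1$, and from now on ignore all higher levels. Let $\cT$ be the connected component of the root among the active blocks, with $\cT=\emptyset$ if the root is inactive. No constant below depends on $n_*$.

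The set $\cT$ is almost surely finite. Indeed, consider the bases of ten consecutive blocks of level $n_*$. With positive probability they are initially fully occupied, and no particle moves in them or enters them before time $t_{n_*}$. All blocks over this stretch are then inactive, and by ergodicity there are such stretches on both sides of the root.

For a set $\cS$ of blocks, let $\cS^+$ consist of the blocks within distance $1$ of a block of $\cS$ of the same level. A \emph{group} of $\cS$ is a connected component of the blocks of $\cS$ on one level. If $G$ is a group, then $G^+$ is a row of consecutive blocks, and the rows of different groups are disjoint. Note that every active block of $\cT^+$, and every active child of a block of $\cT^+$, belongs to $\cT$.

\begin{lemma}\label{lem:count}
At most $225^mR^g$ connected sets contain the root and have $m$ blocks and $g$ groups.
\end{lemma}

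\begin{proof}
Choose a spanning tree with exactly $g-1$ edges between levels, and traverse it depth first. Each of the $2(m-1)$ steps is of one of $15$ kinds: a return, four horizontal moves, five moves up and five moves down. At most $g-1$ steps also require the choice of one of $R$ children.
\end{proof}

Let $A$ be the number of coincidences in $\cT$, and $\Delta$ the number of attacks in $\cT$. A \emph{spell} of a particle is a maximal period during which it is bound, or during which it is free. Every bound spell starts at a coincidence, and a coincidence starts at most two. The blocks visited during a bound spell are active and connected. Hence
\begin{equation}\label{eq:budget}
\text{at most $2A$ bound spells visit $\cT$, and $\cT$ contains at most $2A$ losses.}
\end{equation}

We next bound the number of trials. Let $\Xi_0$ be the set of initially occupied sites. For $n\ge1$, let $\Xi_n$ be the set of positions at time $t_n$ of the paths from $\Z\times\{t_{n-1}\}$. These sets are independent. Let $Y(\cS)$ be the sum, over all $n\ge1$ and all blocks of level $n$ in $\cS^+$, of the number of points of $\Xi_{n-1}$ in the base.

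\begin{lemma}\label{lem:trials}
The number of trials in $\cT$ is at most $\Delta+Y(\cT)+2A$.
\end{lemma}

\begin{proof}
A trial that is not an attack is a meeting of two free particles, and it ends at least one free spell. Choose one such spell, and let $n$ be the level of the meeting. During the spell the particle follows a path, so every block it crosses is bad, and hence active. In particular, every block of level $n$ that it visits during the spell is in $\cT^+$.

If the spell contains $[t_{n-2},t_{n-1}]$, then the position of the particle at time $t_{n-1}$ is a point counted by $Y(\cT)$. Different spells give different points, as a free particle is alone on its site.

Otherwise the spell starts with a loss, in an active block $b$ of level $n$ or $n-1$. In the first case $b\in\cT^+$, so $b\in\cT$. In the second case the particle is, at time $t_{n-1}$, in a child $b'$ of a block of $\cT^+$, and all blocks strictly between $b$ and $b'$ are bad. Thus $b$ is connected through active blocks to an active block within distance $1$ of $b'$. The parent of that block is within distance $2$ of a block of $\cT$, so again $b\in\cT$. By~\eqref{eq:budget} there are at most $2A$ such spells.
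\end{proof}

Call a block of $\cT^+$ \emph{exceptional} if it is bad, or has more than $W$ active children, or contains a coincidence or a loss, or contains at least $W/2$ attacks. Call a group $G$ of $\cT$ \emph{quiet} if $G^+$ has no exceptional block. Active blocks of level $0$ are bad, so quiet groups have level at least $1$.

\begin{lemma}\label{lem:geometry}
Let $V\ge70$, and suppose that $\cT$ has $m$ blocks and $g$ groups. If at most $m/V$ of its blocks are bad, $A\le m/V$ and $\Delta\le Vm$, then $g\ge m/6$ and at least $g-7m/V$ groups are quiet.
\end{lemma}

\begin{proof}
Every coincidence, loss or attack in $\cT^+$ lies in an active block, and hence in $\cT$. Using~\eqref{eq:budget}, the number of exceptional blocks is at most
\[
\frac mV+\frac mW+3A+\frac{2\Delta}W\le\frac{7m}V.
\]
Each of them lies in $G^+$ for only one group $G$, which proves the second claim.

For all but $21m/V$ blocks $b\in\cT$, neither $b$ nor the two blocks adjacent to it are exceptional. Such a block, of level $n$ say, is visited by a bound particle. Follow its spell backwards. The spell does not start in these three blocks, and by Lemma~\ref{lem:blocks}(iii) it does not cross either of the outer two. At time $t_{n-1}$ the particle is therefore bound, and lies in a child of one of the three. This child is in $\cT$, and we assign $b$ to its group.

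A group with $h$ blocks spans at most $2h$ consecutive blocks, which have at most $2h/R+2$ parents. It is thus assigned at most $2h/R+4$ blocks. Summing over groups gives $m\le21m/V+2m/R+4g$, and so $m\le6g$.
\end{proof}

\subsection{The cost of quiet groups}

Let $G$ be a group, of level $n\ge1$, of a finite set of blocks. Let $I$ be the smallest interval containing the bases of $G$, and let $I^+$ be the union of the bases of $G^+$. Let $Q_G$ be the event that both of the following hold.
\begin{enumerate}[(Q1)]
\item At time $t_{n-1}$ there are at least two bound particles in $I$, and every interval of $4Ww_{n-1}$ sites in $I^+$ contains a free particle.
\item During $[t_{n-1},t_n]$ there is no coincidence and no loss in $I^+$, and no bound particle visits $I^+\setminus I$.
\end{enumerate}

\begin{lemma}\label{lem:quiet}
If $G$ is a quiet group of $\cT$, then $Q_G$ occurs.
\end{lemma}

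\begin{proof}
The two end blocks of $G^+$ are inactive, since otherwise they would belong to $G$. This gives (Q2).

The blocks of $G$ are active but not exceptional, so they are visited by bound particles. By (Q2), some bound particle is in $I$ already at time $t_{n-1}$. By Lemma~\ref{lem:blocks}(ii), each end block has a site that no bound particle has visited. Families are formed and united only through meetings, so the whole family of this particle lies between these two sites, and hence in $I$. It has at least two members.

Finally, an interval of $4Ww_{n-1}$ sites in $I^+$ contains the bases of $2W+1$ consecutive children. They have at most two parents, so one of them is inactive, and Lemma~\ref{lem:blocks}(ii) provides a free particle.
\end{proof}

\begin{lemma}\label{lem:cost}
If $V$ is large enough, then for every $q\ge2$, every deterministic finite set $\cS$ of blocks, and every collection $\mathcal G$ of groups of $\cS$ of positive level,
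\[
\Pr\Big(\bigcap_{G\in\mathcal G}Q_G\Big)\le(RW)^{-|\mathcal G|}.
\]
\end{lemma}

\begin{proof}
By the Markov property we may assume that all the groups have the same level $n$, and condition on a state at time $t_{n-1}$ satisfying (Q1) for each of them. For each $G$ select two bound particles in $I$.

The events $Q_G$ do not refer to the web, so we are free to use a new one. Record only the jumps of free particles as arrows, and add independent arrows at all sites without a free particle. Let $X_G$ and $X_G'$ follow the two selected particles until they cease to be bound, and continue independently afterwards. Decide the successive attacks in the union of the intervals $I^+$ by independent uniform variables $U_1,U_2,\dots$ on $[0,1]$, in such a way that the $j$th attack can fail only if $U_j\le\frac12$. Put the $U_j$ in the initial $\sigma$-field. As in Section~\ref{sec:embedded}, the arrows form a web satisfying (W2), the processes $X_G$ and $X_G'$ are rate $1$ walks, and the web, the walks and the $U_j$ are all independent.

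Let $P_G$ be the set of free particles in $I^+$ at time $t_{n-1}$. Stop each path from $P_G$ when it first meets $X_G$ or $X_G'$, and discard it if it leaves $I^+$ before that. Let $N_G$ be the number of distinct stopping points up to time $t_n$.

Choose one path for each stopping point. These paths are disjoint until they are stopped. On $Q_G$, each of them carries a free particle until an attack takes place on it, and this happens at the latest when it is stopped. Hence there are at least $N_G$ attacks in $I^+$, and by (Q2) all attacks there fail. It follows that
\begin{equation}\label{eq:product}
\Pr\Big(\bigcap_GQ_G\Big)\le\prod_G\E\Big[2^{-N_G}\,;\ X_G\text{ and }X_G'\text{ stay in }I\Big].
\end{equation}
The expectation factorises because the intervals $I^+$ are disjoint.

Let $N$ be the count of Proposition~\ref{prop:pair} for $P:=P_G\cup(\Z\setminus I^+)$, with
\[
\ell=4Ww_{n-1}\qquad\text{and}\qquad\Lambda=u_n/\ell=W^{\nu-2}/4.
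\]
Suppose that both walks stay in $I$, and that the paths from the midpoints of the two end blocks stay in those blocks. Then no path starting beyond these midpoints reaches $I$, and no path starting between them leaves $I^+$. Thus $N_G=N$. By Doob's inequality, a rate $1$ walk reaches distance $4Wu_n$ within time $u_n^2$ with probability at most $2e^{1-4W}$. Each factor in~\eqref{eq:product} is therefore at most
\[
C\big(W^{\nu-2}/4\big)^{-1-\gamma}+4e^{1-4W}=O\big(W^{-\nu-2}\big).
\]
Since $RW=9W^{\nu+1}$, this is below $(RW)^{-1}$ when $V$ is large.
\end{proof}

\subsection{The Peierls argument}

The factor $R^{-1}$ in Lemma~\ref{lem:cost} cancels the factor $R$ per group in Lemma~\ref{lem:count}. The additional factor $W^{-1}$, which is due to $\gamma>0$, pays for everything else.

\begin{proof}[Proof of Proposition~\ref{prop:rare}]
Put $J:=\max\{|\cT|,VA\}$. We first show that, for suitable $V$ and $q_0$ and all $q\ge q_0$,
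\begin{equation}\label{eq:tail}
\Pr(J=j)\le3e^{-j}\qquad\text{for all }j\ge1.
\end{equation}

By Lemma~\ref{lem:count} there are at most $M^j$ connected sets that contain the root and have at most $j$ blocks, where $M:=900R$. Let $F_j$ be the event that some such set $\cS$ has one of the following properties.
\begin{itemize}
\item More than $j/V$ blocks of $\cS$ are bad.
\item There are at least $Vj$ attacks in $\cS$, and more than three quarters of the first $Vj$ fail.
\item $Y(\cS)>200WRj$.
\end{itemize}
For fixed $\cS$, the first has probability at most $2^je^{-Vj/4}$, by~\eqref{eq:bad}. The second has probability at most $e^{-Vj/8}$, by comparison with fair coins. For the third, $\cS^+$ has at most $3j$ blocks, and each contributes at most $27WR$ to $\E[Y(\cS)]$. Lemma~\ref{lem:web}(ii) and the independence of the sets $\Xi_n$ give $\E[2^{Y(\cS)}]\le e^{81WRj}$, so the probability is at most $e^{-WRj}$. Since $M$ is polynomial in $V$, for large $V$ we have
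\begin{equation}\label{eq:F}
\Pr(F_j)\le e^{-j}\qquad\text{for all }j\ge1.
\end{equation}

Suppose that $1\le J\le j$ and that $F_j$ does not occur. An attack that does not fail is a coincidence or causes a loss. By~\eqref{eq:budget} there are at most $3A\le3j/V<Vj/4$ such attacks in $\cT$. Together with Lemma~\ref{lem:trials} this gives
\begin{equation}\label{eq:few}
\Delta<Vj,\qquad\text{and $\cT$ contains at most $Lj$ trials},
\end{equation}
where $L:=V+200WR+2$.

If $J=j$, then $|\cT|=j$ or $A=j/V$. In the first case, outside $F_j$, Lemma~\ref{lem:geometry} applies with $m=j$. We sum over the possible values of $\cT$ and the possible collections of quiet groups. By Lemmas~\ref{lem:count}, \ref{lem:quiet} and~\ref{lem:cost}, the probability of this case is at most
\[
\sum_{j/6\le g\le j}225^jR^g\,2^g\,(RW)^{-g+7j/V}
\le j\Big(450\,W^{-1/6}(RW)^{7/V}\Big)^j\le e^{-j}
\]
for large $V$, since $(RW)^{7/V}\to1$. We now fix $V$.

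In the second case, outside $F_j$, there is by~\eqref{eq:few} a set $\cS$ in which at least $j/V$ of the first $Lj$ trials are coincidences. Given the past, each trial is a coincidence with probability $1/q$. This case therefore has probability at most $M^j2^{Lj}q^{-j/V}$, which is below $e^{-j}$ for all $j$ once $q_0$ is large enough. Together with~\eqref{eq:F}, this proves~\eqref{eq:tail}.

Using~\eqref{eq:few} again, we have for every $j\ge1$ that
\[
\Pr(A\ge1)\le\Pr(J>j)+\Pr(F_j)+M^jLj/q\le3e^{-j}+M^jLj/q.
\]
Taking $j$ to be a small multiple of $\log q$ shows that $\Pr(A\ge1)\le Cq^{-2c}$ for some $c>0$. By~\eqref{eq:tail} the second moment of $A$ is bounded, so the Cauchy--Schwarz inequality gives $\E[A]\le Cq^{-c}$.

By~\eqref{eq:budget}, the expected number of particles that visit the root while bound is at most $2Cq^{-c}$. The root was an arbitrary block of positive level. Hence, by translation invariance,
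\[
\beta(s)\le\sum_{n\ge1:\ t_n\ge s}\frac{2Cq^{-c}}{w_n}.
\]
The widths $w_n$ grow geometrically and satisfy $w_n\ge\sqrt{t_n}$, so the proposition follows.
\end{proof}

\section{Decay without segregation}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The lower bound is~\eqref{eq:lower}. For the upper bound, let $0<s<t$ and consider the family process at time $t$. The particles that were bound at some time in $[s,t]$ have density at most $\beta(s)$. By (W2), every other particle is alone on its site and lies on a path started at time $s$. Propositions~\ref{prop:rep} and~\ref{prop:rare} and Lemma~\ref{lem:web} therefore give
\[
2\rho(t)\le\kappa(t-s)+\beta(s)\le\frac1{\sqrt{\pi(t-s)}}+\frac{Cq^{-c}}{\sqrt s}.
\]
With $s=q^{-c}t$, the right-hand side is $(1+O(q^{-c/2}))/\sqrt{\pi t}$. The claim follows after decreasing $c$ and increasing $q_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
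The difference $\rho(t)-\sigma(t)$ is the density of particles that have the same colour as their successor in the list. In Proposition~\ref{prop:rep}, the colour of a free particle is uniform and independent of all other colours and of the thinning. A retained free particle thus agrees with its successor with probability $1/q$. The retained bound particles have density at most $\beta(t)/2$, so
\[
\rho(t)-\sigma(t)\le\frac{\rho(t)}q+\frac{\beta(t)}2.
\]
Divide by $\rho(t)$, and use~\eqref{eq:onetype}, \eqref{eq:lower} and Proposition~\ref{prop:rare}. We obtain $\liminf_{t\to\infty}\sigma(t)/\rho(t)\ge1-1/q-Cq^{-c}$, and it remains only to adjust $c$ and $q_0$.
\end{proof}

\section{Open problems and further directions}\label{sec:open}

Two colours segregate, and sufficiently many do not. We end with some questions about what lies between.

\begin{enumerate}
\item What is the smallest $q$ for which $\rho(t)=\Theta(t^{-1/2})$? Does this property, once it holds, persist for all larger $q$? The simulations in~\cite{DHT,ZDbA} indicate segregation for $q=3$, but we know of no proof.

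\item For $q\ge q_0$, does $\sqrt t\,\rho(t)$ converge, and is the limit independent of $p$?

\item We expect Theorem~\ref{thm:main} to remain true for $p\in(\frac12,1]$, and when particles of the same colour exclude each other. Initial states with very many particles per site may behave differently, since they contain large families from the start. For fixed large $q$, is there a phase transition in the initial density?

\item On $\Z^d$ with $d\ge2$, it is predicted in~\cite{DHT,HDWT} that every $q\ge3$ gives the one-type rate of decay. The proof of Proposition~\ref{prop:rep} for finite systems does not use the dimension, whereas Sections~\ref{sec:pair} and~\ref{sec:multi} rely on the order of the line. Can the families be controlled in higher dimensions?
\end{enumerate}

\end{document}
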